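# ON THE DENOMINATORS OF GEODETIC ANGLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway, Radin and Sadun found an explicit basis for the rational span of the angles whose squared cosines are rational. We give a short, self-contained proof of their theorem that uses no ideal theory. The coordinates of such an angle $\theta$ are, up to sign, the exponents of the primes in the denominator of $4\cos^2\theta$.

## 0. Introduction

The dihedral angles $\alpha,\beta,\gamma$ of the regular tetrahedron, dodecahedron and icosahedron satisfy

$$\tan\alpha=2\sqrt2,\quad \tan\beta=-2,\quad \tan\gamma=-\tfrac25\sqrt5;$$

$$4\cos^2\alpha=\tfrac49,\quad 4\cos^2\beta=\tfrac45,\quad 4\cos^2\gamma=\tfrac{20}9. \tag{1}$$

Dissection problems lead one to ask for the rational linear relations between $\pi$ and angles like these. We shall see that they are governed by the square roots in the first line and the denominators in the second.

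Following Conway, Radin and Sadun [CRS], we call $\theta$ a "pure geodetic angle" if $\cos^2\theta$ is rational. Rational linear combinations of such angles are "mixed geodetic angles".

Throughout, $p$ is a prime and $d$ a square-free positive integer. We call $(p,d)$ "admissible" if $p\nmid d$ and $-d$ is a square modulo $p$ (modulo 8 when $p=2$). For such a pair the equation

$$4p^s=a^2+db^2,\qquad p\nmid a, \tag{2}$$

has a solution in positive integers $s,a,b$, as we prove in Section 3. Fix one, and put

$$\langle p\rangle_d=\frac1s\tan^{-1}\Big(\frac ba\sqrt d\Big). \tag{3}$$

The solution used in [CRS] has the least $s$, with $4\mid b$ if $d=1$ and $2\mid b$ if $d=3$. (The conditions $p\nmid d$ and $p\nmid a$ are built into the construction in their Section 2. There $(a\pm b\sqrt{-d})/2$ generate powers of two distinct prime ideals over $p$, so their sum $a$ is prime to $p$.) Our proof works for that choice and for any other. The main theorem of [CRS] is

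**Theorem 1.** A pure geodetic angle can be written in exactly one way as a finite sum $t\pi+\sum n_{p,d}\langle p\rangle_d$ with $t$ rational and the $n_{p,d}$ integers. Moreover, $\pi$ and the $\langle p\rangle_d$ are a basis over $\mathbb Q$ of the mixed geodetic angles.

The coefficients are given by the following variant of [CRS, Theorem 2].

**Theorem 2.** Let $\tan\theta$ be infinite or a rational multiple of $\sqrt d$, and let $4\cos^2\theta$, in lowest terms, have denominator $p_1^{e_1}\cdots p_n^{e_n}$, with distinct primes $p_j$ and all $e_j>0$. Then each $(p_j,d)$ is admissible, and for suitable signs and a rational $t$,

$$\theta=t\pi\pm e_1\langle p_1\rangle_d\pm\cdots\pm e_n\langle p_n\rangle_d. \tag{4}$$

For instance, the denominators $3^2$, $5$, $3^2$ in (1) correspond to

$$\alpha=\pi-2\langle3\rangle_2,\qquad \beta=\pi-\langle5\rangle_1,\qquad \gamma=\tfrac\pi2+2\langle3\rangle_5. \tag{5}$$

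The proof in [CRS] separates the different $d$ by induction on a tower of quadratic extensions. It then attaches an angle to each ideal in the ring of integers of $\mathbb Q(\sqrt{-d})$, relying on unique factorization of ideals, the finiteness of the class group and the decomposition law for primes. Huber [Hub] has recently reproved a form of the splitting property, using ideals and Galois characters.

We need none of these tools. A determinant separates the different $d$, two cosine identities deal with each fixed $d$, and the pigeonhole principle solves (2). The cases $d=1,3$ need no special treatment, and $p=2$ is special only in the congruence defining admissibility. The ingredients are classical and are credited where they appear. Our contribution is the observation that the cancellation rule for denominators in Theorem 4 can take the place of factorization into prime ideals.

## 1. Determinants and the Splitting Theorem.

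Let $G_d$ be the set of real $\theta$ whose tangent is infinite or a rational multiple of $\sqrt d$. The pure geodetic angles are the members of the various $G_d$.

Equivalently, $G_d$ consists of all arguments of the nonzero numbers $a+b\sqrt{-d}$, where $a,b$ are integers, which may be taken coprime. These numbers are closed under multiplication and conjugation when we allow all integers $a,b$, so $G_d$ is an additive group. For $\theta\in G_d$ we have

$$e^{2i\theta}=\frac{a+b\sqrt{-d}}{a-b\sqrt{-d}}=u+v\sqrt{-d},\qquad u,v\in\mathbb Q,\quad u^2+dv^2=1. \tag{6}$$

Suppose that $\theta_1+\cdots+\theta_k\in\mathbb Q\pi$, where $\theta_j\in G_{d_j}$ and the $d_j$ are distinct. After multiplying all the angles by a positive integer we may assume that the numbers $z_j=e^{2i\theta_j}$ have product 1. We isolate $z_1$ by the standard device of taking a relative norm.

Regard $L=\mathbb Q(\sqrt{-d_1},\dots,\sqrt{-d_k})$ as a vector space, of dimension $n$ say, over $K=\mathbb Q(\sqrt{-d_1})$. Multiplication by the scalar $z_1$ has determinant $z_1^n$.

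For $j>1$ we have $\sqrt{-d_j}\notin K$, since the purely imaginary elements of $K$ are rational multiples of $\sqrt{-d_1}$. So as $w$ runs through a basis of $L$ over $K(\sqrt{-d_j})$, the pairs $w,\ w\sqrt{-d_j}$ form a basis over $K$. In this basis, multiplication by $z_j=u+v\sqrt{-d_j}$ is block diagonal, with blocks

$$\begin{pmatrix}u&-d_jv\\ v&u\end{pmatrix}$$

of determinant 1 by (6). Taking determinants in $z_1\cdots z_k=1$ therefore gives $z_1^n=1$, so $\theta_1\in\mathbb Q\pi$. By symmetry we have proved the following result of [CRS].

**Theorem 3 (The Splitting Theorem).** If $\theta_j\in G_{d_j}$ for distinct $d_1,\dots,d_k$, and $\theta_1+\cdots+\theta_k\in\mathbb Q\pi$, then every $\theta_j\in\mathbb Q\pi$.

## 2. Størmer theory without ideals.

Størmer [Stø] found the relations in $G_1$ by factoring Gaussian integers. We shall factor only ordinary integers, whatever the value of $d$. For $\theta=\arg(a+b\sqrt{-d})$ put

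$$c(\theta)=2\cos2\theta=4\cos^2\theta-2=\frac{4a^2}{a^2+db^2}-2, \tag{7}$$

and let $D(\theta)$ be the denominator of $c(\theta)$ in lowest terms. Thus $D(\theta)$ divides $a^2+db^2$.

Two properties of $D$ are familiar from the determination of the rational cosines of rational multiples of $\pi$ (compare [Jah]). First, the only possible integer values of $c$ are $0,\pm1,\pm2$, so

$$D(\theta)=1\quad\Longrightarrow\quad\theta\in\tfrac{\pi}{12}\mathbb Z. \tag{8}$$

Second, the recurrence $c((n+1)\theta)=c(\theta)c(n\theta)-c((n-1)\theta)$ shows that for $n\ge1$, $c(n\theta)$ is a monic integer polynomial of degree $n$ in $c(\theta)$. Since $c$ is even and $c(0)=2$,

$$D(n\theta)=D(\theta)^{|n|}\qquad(n\in\mathbb Z). \tag{9}$$

By (2) and (7), $c(s\langle p\rangle_d)=a^2/p^s-2$, which has denominator $p^s$. Hence

$$n\langle p\rangle_d\in G_d\quad\text{and}\quad D(n\langle p\rangle_d)=p^{|n|}\qquad\text{whenever } s\mid n. \tag{10}$$

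The next theorem lets us remove a prime from a denominator.

**Theorem 4 (The Cancellation Theorem).** Let $\theta,\phi\in G_d$, and let $p$ have the same exponent $m$ in $D(\theta)$ and $D(\phi)$. Then at least one of $D(\theta+\phi)$ and $D(\theta-\phi)$ is prime to $p$. If $m=0$, both are.

*Proof.* The rational numbers $x=c(\theta)$, $y=c(\phi)$, $X=c(\theta+\phi)$ and $Y=c(\theta-\phi)$ satisfy

$$X+Y=xy,\qquad XY=x^2+y^2-4. \tag{11}$$

So the exponent of $p$ is exactly $2m$ in the denominator of $X+Y$, and at most $2m$ in that of $XY$. If its exponents $j,k$ in the denominators of $X,Y$ were both positive, we would have

$$2m\le\max(j,k)<j+k\le2m.$$

Thus one of $X,Y$ has denominator prime to $p$. If $m=0$ then so has their sum, and hence so has the other. ∎

In particular, for fixed $d$, the set

$$H_p=\{\theta\in G_d:\ p\nmid D(\theta)\}$$

is a subgroup of $G_d$. It contains $\pi$.

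Theorem 4 is modelled on the parallelogram law for heights on elliptic curves. It is also a relative of the choice of sign in Euler's descent for sums of two squares. That descent is applied to $x^2+dy^2=z^2$ in [Kry, Theorem 1] and in [JMMM], under restrictions on the class group. We avoid such restrictions by first passing to a multiple of the angle.

We illustrate this with $\theta=\tan^{-1}\sqrt{23}$, for which $D(\theta)=6$. The solutions of (2) with least $s$ are

$$4\cdot2^3=3^2+23\cdot1^2,\qquad 4\cdot3^3=4^2+23\cdot2^2,$$

so we work with $3\theta$, for which $D=2^3\cdot3^3$. Subtracting $3\langle2\rangle_{23}$ would raise $D$ to $2^6\cdot3^3$, but adding it lowers $D$ to $3^3$. Adding $3\langle3\rangle_{23}$ then lowers $D$ to 1. The angle reached is $2\pi$, so $\theta=\frac{2\pi}3-\langle2\rangle_{23}-\langle3\rangle_{23}$.

*Proof of Theorem 2.* The pairs $(p_j,d)$ are admissible by Theorem 5 below. Let $N>0$ be a common multiple of their exponents $s$, and put $\phi_j=Ne_j\langle p_j\rangle_d$. By (9) and (10),

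$$D(N\theta)=\prod_j p_j^{Ne_j},\qquad D(\phi_j)=p_j^{Ne_j}.$$

For each $j$, Theorem 4 supplies a sign $\epsilon_j$ with $N\theta-\epsilon_j\phi_j\in H_{p_j}$. Consider

$$\psi=N\theta-\epsilon_1\phi_1-\cdots-\epsilon_n\phi_n.$$

It lies in $H_{p_j}$, since $N\theta-\epsilon_j\phi_j$ and all the $\phi_k$ with $k\ne j$ do. It lies in $H_p$ for every other prime $p$, since each of its terms does. So $D(\psi)=1$, and $\psi\in\mathbb Q\pi$ by (8). Dividing by $N$ gives (4). ∎

*Proof of Theorem 1.* The angles $\pi$ and $\langle p\rangle_d$ are mixed geodetic, and Theorem 2 provides the required expressions. Only linear independence remains.

Suppose that a finite sum $\sum n_{p,d}\langle p\rangle_d$ with rational coefficients lies in $\mathbb Q\pi$. Scale it so that each $n_{p,d}$ is an integer multiple of the corresponding $s$. By (10) and Theorem 3, for each fixed $d$ the sum $\sum_p n_{p,d}\langle p\rangle_d$ lies in $\mathbb Q\pi$. After scaling again, it lies in $\mathbb Z\pi$.

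Now fix $p$ as well. This last sum lies in $H_p$, and by (10) so do its terms for primes other than $p$. Hence $n_{p,d}\langle p\rangle_d\in H_p$. But $D(n_{p,d}\langle p\rangle_d)=p^{|n_{p,d}|}$, so $n_{p,d}=0$. ∎

## 3. The primes that occur in denominators.

We still owe the reader two facts: only admissible primes divide $D(\theta)$, and (2) can be solved for them. Their proofs use only (6)–(9). The representation of a power of $p$ by elementary means goes back to Hermite [Her], and the first use of pigeonholes below is the one known as Thue's lemma.

**Theorem 5.** The following are equivalent:

(a) $(p,d)$ is admissible;

(b) $p$ divides $D(\theta)$ for some $\theta\in G_d$;

(c) equation (2) has a solution in positive integers.

*Proof.* Given (a), choose $a$ with $a^2\equiv-d$ modulo $p$ (modulo 8 if $p=2$). Then $p\nmid a$, and (7) with $b=1$ gives (b). Formula (7) also shows that (c) implies (b).

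Now assume (b), with $\theta=\arg(a+b\sqrt{-d})$ and $a,b$ coprime, so that $p\mid a^2+db^2$. If $p\mid a$, then $p\nmid b$, and since $d$ is square-free, $p^2$ divides $4a^2$ but not $a^2+db^2$. By (7) this contradicts (b). So $p\nmid a$, whence $p\nmid db$ and $-d\equiv(a/b)^2\pmod p$. For $p=2$ the factor 4 in (7) forces $8\mid a^2+db^2$, so the congruence holds modulo 8. This proves (a).

To deduce (c) from (b), we construct an angle $\phi$ for which $D(\phi)$ is a positive power of $p$.

Let $q=p^k$ with $k\ge1$. By (9), $q^2$ divides $D(2k\theta)$, and hence divides $a^2+db^2$ for some coprime $a,b$. Here $p\nmid b$, so there is an $r$ with $r^2\equiv-d\pmod{q^2}$. Two of the $(q+1)^2$ pairs $(x,y)$ with $0\le x,y\le q$ give the same value of $x-ry$ modulo $q^2$. Subtracting them, we get $\xi=x+y\sqrt{-d}\ne0$ with $|x|,|y|\le q$ and $x\equiv ry\pmod{q^2}$. Therefore

$$|\xi|^2=x^2+dy^2=mq^2\quad\text{for an integer } m,\quad 1\le m\le d+1. \tag{12}$$

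Since $g=\gcd(x,y)\le q$, we still have $x/g\equiv r(y/g)\pmod q$, so $|\xi/g|^2$ is a positive multiple of $q$. The primitive vectors $(x/g,y/g)$ are thus unbounded as $k$ grows, and the numbers $\xi$ point in infinitely many directions.

Sort the $\xi$ into finitely many classes according to $m$ and the residues of $x,y$ modulo $m$. Some class contains infinitely many directions. It therefore has two members $\xi,\xi'$ whose arguments differ by an angle $\phi\notin\frac\pi{12}\mathbb Z$. In $\mathbb Z[\sqrt{-d}]$,

$$\xi\bar\xi'\equiv\xi\bar\xi\equiv0\pmod m.$$

So $\xi\bar\xi'/m$ has integer coefficients. Its argument is $\phi$, and by (12) its squared absolute value is a power of $p$. By (7) and (8), $D(\phi)=p^t$ with $t>0$.

Finally, use (6) to write $2p^te^{2i\phi}=A+B\sqrt{-d}$ with $A,B$ rational. Then $A=p^tc(\phi)$ is an integer prime to $p$, and

$$4p^{2t}=A^2+dB^2.$$

As $dB^2$ is an integer and $d$ is square-free, $B$ is an integer. It is nonzero because $p\nmid A$. Thus $s=2t$, $a=|A|$, $b=|B|$ solve (2). ∎

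## 4. An application to the Platonic solids.

We return to the angles in (1). Dehn [Deh] showed that equidecomposable polyhedra have the same invariant $\sum\ell\otimes\theta$ in $\mathbb R\otimes_{\mathbb Q}(\mathbb R/\mathbb Q\pi)$. Here the sum runs over the edges, $\ell$ being the length and $\theta$ the dihedral angle.

By (5), the regular tetrahedron, dodecahedron and icosahedron with unit edges have invariants

$$-12\otimes\langle3\rangle_2,\qquad-30\otimes\langle5\rangle_1,\qquad60\otimes\langle3\rangle_5,$$

in agreement with [CRS, Table 3]. By Theorem 1 these are linearly independent over $\mathbb R$. We recover the known fact that none of the three solids, whatever its size, can be dissected into another of them or into a cube.
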